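\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theo]{\sc Remark}
\numberwithin{equation}{section}

\title[Prescribed bifurcation at infinity]{Polynomials $f:\C^2\to\C$ with prescribed bifurcation values and branches at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the relations between the bifurcation set at infinity of a polynomial $f:\C^2\to\C$ and the numbers of branches at infinity of its fibers. We also find the optimal form of the degree condition under which Jelonek and Tib\u ar lowered their bounds by one.
\end{abstract}

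\maketitle

\section{Introduction}

Let $f:\C^2\to\C$ be a non-constant polynomial of degree $d$. Its \emph{bifurcation set at infinity} $B_\infty(f)$ is the finite set of values near which $f$ fails to be a fiber bundle in a neighbourhood of infinity. Equivalently, $a\in B_\infty(f)$ when $f\to a$ and $\operatorname{grad}f\to0$ along some sequence tending to infinity, see \cite{Du}. Let $\nu_a$ be the number of branches at infinity of the reduced curve $f^{-1}(a)$. For $a\notin B_\infty(f)$ it takes a constant value $\nu_\gen$. We set $\nu_{\min}:=\min_a\nu_a$.

The size of $B_\infty(f)$ has been estimated through the Newton polygon \cite{LO} and through the degree \cite{GP}. Estimates through branches go back to Moh \cite{Mo}, who treated curves with one branch at infinity. Gwo\'zdziewicz \cite{Gw} proved that $B_\infty(f)$ has at most $\nu_0$ non-zero elements. Jelonek and Tib\u ar \cite[Theorem 1.1]{JT} showed that
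\begin{equation}\label{eq:JT1}
\#B_\infty(f)\le\min\{\nu_\gen,\nu_{\min}+1\},\qquad \#\{a\mid\nu_a>\nu_\gen\}\le\nu_{\min},
\end{equation}
and that $\#\{a\mid \nu_a<\nu_\gen\}\le\nu_\gen-b$, where $b$ is the number of points at infinity of $f$. Under the hypothesis $\nu_\gen>d/2$ they obtained
\begin{equation}\label{eq:JT2}
\#B_\infty(f)\le\min\{\nu_\gen-1,\nu_{\min}\},\qquad \#\{a\mid\nu_a>\nu_\gen\}\le\nu_{\min}-1.
\end{equation}
Some hypothesis is needed here. Indeed, Artal Bartolo, Luengo and Melle-Hern\'andez \cite{ALM} refined Gwo\'zdziewicz's bound in terms of dicritical divisors, and gave polynomials which attain it, with two and also with arbitrarily many branches at infinity.

Our main result replaces these estimates and examples by a necessary and sufficient condition.

\begin{theo}\label{t:1}
Let $n\ge1$ be an integer, let $B\subset\C$ be a finite set, and let a positive integer $n_a$ be given for each $a\in B$. The following are equivalent:
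\begin{enumerate}
\item[(a)] There is a polynomial $f:\C^2\to\C$ with $\nu_\gen=n$, $B_\infty(f)=B$ and $\nu_a=n_a$ for all $a\in B$.
\item[(b)] One has
\[
\sum_{a\in B}\max\{1,\,n-n_a\}\le n,
\]
and the inequality is strict unless $n_a\ge n$ for at least two values $a\in B$.
\end{enumerate}
If \textup{(b)} holds and $\sum_{a\in B}\max\{0,n-n_a\}\le n-2$, then $f$ can be chosen with finitely many critical points.
\end{theo}

Let us write
\[
W(f):=\sum_{a\in B_\infty(f)}\max\{1,\,\nu_\gen-\nu_a\}.
\]
Then $\#B_\infty(f)\le W(f)$. Setting apart the term of a fiber with $\nu_a=\nu_{\min}$, we also get
\[
\#B_\infty(f)-1\le W(f)-\nu_\gen+\nu_{\min},\qquad
\#\{a\mid\nu_a>\nu_\gen\}\le W(f)-\nu_\gen+\nu_{\min}.
\]
Thus $W(f)\le\nu_\gen$ implies \eqref{eq:JT1}, and $W(f)\le\nu_\gen-1$ implies \eqref{eq:JT2}. Our second result gives the optimal degree condition for the latter.

\begin{theo}\label{t:2}
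\begin{enumerate}
\item[(a)] If $d\le2\nu_\gen$, then $W(f)\le\nu_\gen-1$. In particular \eqref{eq:JT2} holds.
\item[(b)] For every $n\ge3$ with $n\not\equiv4\pmod 6$ there is a polynomial of degree $2n+1$ with
\[
\nu_\gen=\nu_{\min}=\#B_\infty(f)=\#\{a\mid\nu_a>\nu_\gen\}=n .
\]
It violates both inequalities of \eqref{eq:JT2}.
\end{enumerate}
\end{theo}

\begin{re}
The inequality $W(f)\le\nu_\gen$ comes from a closer reading of the count made in \cite{JT} and \cite{ALM}. The substance of Theorem \ref{t:1} is that (b) is the only constraint, even when equality holds. The positions of the bifurcation values are free, and so are the sizes of the upward jumps of $\nu_a$. For example, for every pair $2\le\nu_{\min}\le\nu_\gen$, both bounds of \eqref{eq:JT1} are attained by one polynomial with isolated singularities. Also, for every $n\ge2$ there is a polynomial with $n$ bifurcation values at infinity, all of whose fibers have exactly $n$ branches at infinity.
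\end{re}

\begin{re}
Theorem \ref{t:1} concerns data which are invariant under automorphisms of $\C^2$; it does not prescribe $d$ or $b$. By Theorem \ref{t:2}, the least degree of a polynomial with $\#B_\infty(f)=\nu_\gen=n$ is $2n+1$ when $n\ge3$ and $n\not\equiv4\pmod6$. For the other $n\ge2$ we only show that it is at least $2n+1$.
\end{re}

\section{Proof of Theorem \ref{t:1}: the inequality}\label{s:2}

We work with the surface used in \cite{JT}. Let $X$ be the normalization of the closure of the graph of $f$ in $\P^2\times\C$. It contains $\C^2$, and $f$ extends to a proper map $f:X\to\C$. The next statement rests on results of Gurjar and Miyanishi.

\begin{theo}[{\cite[Theorem 2.2 and Lemma 2.4]{JT}}]\label{t:X}
The set $X\setminus\C^2$ is a disjoint union of curves $l_1,\dots,l_r$ isomorphic to $\C$. Each $l_i$ carries at most one singular point of $X$, and this is a cyclic quotient singularity.
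\end{theo}

The restrictions $f_i:=f|_{l_i}$ are non-constant polynomials, and $\sum_i\deg f_i=\nu_\gen$. The following criterion is known, see \cite{LW} and \cite[Section 2]{ALM}. We recall how it follows from \cite{Du}.

\begin{lem}\label{l:crit}
The set $B_\infty(f)$ consists of the critical values of the $f_i$ and of the values of $f$ at the singular points of $X$.
\end{lem}

\begin{proof}
By the equivalence of Conditions G and R in \cite{Du}, we have $a\notin B_\infty(f)$ if and only if the following holds at each point at infinity of $f$: on some resolution of the indeterminacies of $f$, the fiber over $a$ is smooth and transversal to the exceptional set over this point. In that case the fiber contains none of these exceptional curves. The birational map from the resolution to $X$ is then finite, hence an isomorphism, over the corresponding points of $f^{-1}(a)\setminus\C^2$. So these are smooth points of $X$ at which the $f_i$ are unramified. For the converse, use the resolution $\widetilde Z$ defined below.
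\end{proof}

Let $Z\supset X$ be the normalization of the closure of the graph in $\P^2\times\P^1$. Let $\widetilde Z\to Z$ be a resolution which is an isomorphism over the smooth locus. Let $d_i$ be the least positive integer such that $d_il_i$ is a Cartier divisor on $X$. Since $l_i$ is smooth, $d_i=1$ if and only if $l_i$ contains no singular point of $X$. The following global restriction is the new ingredient of this section.

\begin{lem}\label{l:gcd}
One has $\gcd(d_1,\dots,d_r)=1$.
\end{lem}

\begin{proof}
The components of $\widetilde Z\setminus\C^2$ form a basis of the unimodular lattice $\Pic\widetilde Z$. Among them are the closures $\tilde l_1,\dots,\tilde l_r$ of the strict transforms of the $l_i$. The others, which we call vertical, lie over $f=\infty$ or over the singular points of $X$.

Suppose that a prime $p$ divides all the $d_i$. Let $V\subset\Pic\widetilde Z\otimes\mathbb F_p$ be the span of the vertical components. By unimodularity, $\dim V^\perp=r$.

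Over $X$, the pull-back of $d_il_i$ is $d_i\tilde l_i+E_i$, where $E_i$ is an integral divisor supported over the singular point of $l_i$. For a curve $C$ over this point we have $E_i\cdot C=-d_i\,\tilde l_i\cdot C\equiv0\pmod p$. The other vertical components do not meet $E_i$. Hence $E_i\in V^\perp$.

We claim that $E_i$ is not divisible by $p$. Otherwise $(d_i\tilde l_i+E_i)/p$ would be an integral divisor of degree zero on all the curves over the singular point. The singularity is rational, so this divisor would be principal near these curves \cite[Theorem 12.1]{Li}. Then $(d_i/p)l_i$ would be Cartier, against the choice of $d_i$.

Finally, let $E_0$ be the divisor $f^*(\infty)$ divided by the greatest common divisor of its multiplicities. It also lies in $V^\perp$ and is non-zero modulo $p$. The divisors $E_0,\dots,E_r$ have disjoint supports, so they give $r+1$ independent vectors of $V^\perp$. This is a contradiction.
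\end{proof}

We now prove that (a) implies (b). Put $n=\nu_\gen$ and $\rho_a:=\sum_i(\deg f_i-\#f_i^{-1}(a))$. Let $\sigma_a$ be the number of singular points of $X$ on $f^{-1}(a)$. Then $\sum_a\rho_a=n-r$ and $\sum_a\sigma_a\le r$. At least one branch of the fiber passes through each point of $f_i^{-1}(a)$, whence
\begin{equation}\label{eq:rho}
n-\nu_a\le\rho_a .
\end{equation}
By Lemma \ref{l:crit} we get $\max\{1,n-\nu_a\}\le\rho_a+\sigma_a$ for $a\in B_\infty(f)$. Summing up, $W(f)\le n$.

Assume that $W(f)=n$. Then $\sum_a\sigma_a=r$, that is,
\begin{equation}\label{eq:all}
d_i\ge2\quad\text{for all }i,
\end{equation}
and $r\ge2$ by Lemma \ref{l:gcd}. Moreover $\max\{1,n-\nu_a\}=\rho_a+\sigma_a$ for all $a\in B_\infty(f)$. If $\sigma_a\ge1$, then \eqref{eq:rho} forces $\sigma_a=1$, $\rho_a=0$ and $\nu_a\ge n$. So there are $r\ge2$ values $a\in B_\infty(f)$ with $\nu_a\ge n$, which proves (b).

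\section{Proof of Theorem \ref{t:1}: the construction}

We glue local models along the $x$-line, at finitely many points $x_i$ and at $x=\infty$. The model at $x=\infty$ has degree one more than the others in the second variable. The gluing therefore leaves one superfluous branch over each $x_i$, and a birational change of variable brings this branch back into the affine plane. The first lemma will allow us to recognize the surface $X$.

\begin{lem}\label{l:chart}
Let $Y$ be a normal surface, $l\subset Y$ a curve and $\varphi:Y\setminus l\to\C^2$ an open embedding which tends to infinity at every point of $l$. Assume that $f\circ\varphi$ extends to a regular function on $Y$ which is non-constant on each component of $l$. Then $\varphi$ extends to an open embedding $Y\to X$. A component of $l$ isomorphic to $\C$ is sent onto one of the $l_i$.
\end{lem}

\begin{proof}
The closure of the graph of $\varphi$ in $Y\times X$ is proper over $Y$, because $f:X\to\C$ is proper. Its fiber over a point of $l$ is contained in a set of the form $f^{-1}(a)\setminus\C^2$, which is finite. By Zariski's Main Theorem, $\varphi$ extends to a morphism $Y\to X$. This morphism is birational with finite fibers, hence an open embedding by the same theorem. The last claim holds since no proper open subset of $\C$ is isomorphic to $\C$.
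\end{proof}

\subsection*{The local models}
Below, $U$ is a Zariski neighbourhood of $0$ in the $u$-line, and $R(u,w)$ is a polynomial in $w$ whose coefficients are regular on $U$.

For $m\ge2$, let $Y_m$ be the quotient of the $(z,\zeta)$-plane by the scalar action of the $m$-th roots of unity. Put $u=z^m$ and $w=\zeta/z$. The curve $l=\{u=0\}$ is an affine line with coordinate $\xi=\zeta^m=uw^m$. Its origin is the only singular point of $Y_m$. The complement of $l$ is $\C^*\times\C$, with coordinates $(u,w)$.

Let $P(\xi)=P(0)+c\,\xi^\mu+\cdots$, with $c\ne0$ and $\mu\ge1$, be a polynomial of degree $p$, and let $1\le j\le m$. Choose a polynomial $g(w)=c\,w^{\mu m}+g_0(w)$, with $\deg g_0<\mu m$, which has exactly $j$ distinct roots, all real and positive. Then $\deg g_0=\mu m-1$. We define
\[
G_{P,m,j}(u,w):=P(uw^m)+u^\mu g_0(w)+\gamma u^{\mu+1}.
\]
The constant $\gamma$ is chosen so that the coefficient $g_1(w)$ of $u^{\mu+1}$ in this polynomial vanishes at no root of $g$. The degree of $G_{P,m,j}$ in $w$ is $pm$, and its leading coefficient is a constant times $u^p$.

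\begin{lem}\label{l:A}
Let $F=G_{P,m,j}+u^NR$, with $N\ge p+2$ and $\deg_wR\le pm+1$. Then $F$ is regular on the part of $Y_m$ over $U$, and $F|_l=P$. The fiber of $F$ through the singular point is reduced there and has exactly $j$ branches. At every other point of $l$ the fiber is smooth. For each $a\in\C$, there are $pm$ roots $w$ of $F(u,w)=a$, counted with multiplicity, for which $(u,w)$ tends to $l$ as $u\to0$.
\end{lem}

\begin{proof}
We have $u^\alpha w^\beta=z^{m\alpha-\beta}\zeta^\beta$. So $F$ is regular, and
\[
F=P(\zeta^m)+c'z\,\zeta^{\mu m-1}+O(z^2),\qquad c'\ne0 .
\]
Thus $F|_l=P$, and $\partial F/\partial z\neq0$ at the points with $z=0$, $\zeta\ne0$. The last claim follows from the theorem of Hurwitz, applied in the variable $\zeta$.

Let us blow up the singular point. The pair $(u,w)$ is a chart of the resulting smooth surface, in which the exceptional curve is $u=0$. This chart misses only the point of the exceptional curve given by the direction $z=0$. The initial form of $F-P(0)$ in $(z,\zeta)$ is $z^{\mu m}g(\zeta/z)$, which does not vanish in that direction. In the chart we have
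\[
F-P(0)=u^\mu\bigl(g(w)+u\,g_1(w)+O(u^2)\bigr).
\]
Hence the strict transform of the fiber meets the exceptional curve at the $j$ roots of $g$, and it is smooth at each of them.
\end{proof}

\begin{lem}\label{l:B}
Let $g(w)$ be a polynomial of degree $D$ with exactly $j$ distinct roots. Let $F=u^{-2}(g(w)+u)+R$, with $\deg_wR\le D$. Then
\[
Y=\{(u,w,t)\in U\times\C^2\mid g(w)+u+u^2R=tu^2\}
\]
is a smooth surface, equal to the graph of $F$ over $u\ne0$. The set $\{u=0\}$ consists of $j$ disjoint lines, on each of which $F=t$ is a coordinate. For each $a\in\C$, all the $D$ roots of $F(u,w)=a$ tend to these lines as $u\to0$.
\end{lem}

\begin{proof}
Along $u=0$, the derivative of the equation with respect to $u$ equals $1$. The other claims are immediate.
\end{proof}

\subsection*{The gluing}

\begin{prop}\label{p:glue}
Let $s\ge1$, let $P_1,\dots,P_s$ be non-constant polynomials, let $j_0,\dots,j_s$ be positive integers, and let $a_0\in\C$. There is a polynomial $f$ for which $X\setminus\C^2$ consists of the following lines.
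\begin{itemize}
\item Lines $l_1,\dots,l_s$, with $f|_{l_i}=P_i$ in a suitable coordinate. The origin of $l_i$ is a singular point of $X$, at which the fiber of $f$ has $j_i$ branches.
\item In addition, according to our choice, either
\begin{itemize}
\item[(A)] one line on which $f$ has degree $1$, carrying a singular point of $X$ at which $f=a_0$ and the fiber has $j_0$ branches; or
\item[(B)] $j_0$ lines on which $f$ has degree $1$, carrying no singular point of $X$.
\end{itemize}
\end{itemize}
At all the other points of $X\setminus\C^2$ the fibers are smooth. All the fibers of $f$ are reduced.
\end{prop}

\begin{proof}
Put $p_i=\deg P_i$. Choose a common multiple $M$ of the $p_i$ so large that $m_i:=M/p_i\ge\max\{2,j_i\}$ for $1\le i\le s$ and $D:=M+1\ge j_0$. Let $G_i:=G_{P_i,m_i,j_i}$. The model at infinity is
\[
G_0(u,v):=G_{a_0+\xi,\,D,\,j_0}(u,v)\ \text{ in case (A)},\qquad
G_0(u,v):=u^{-2}(g(v)+u)\ \text{ in case (B)},
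\]
where in case (B) the polynomial $g$ has degree $D$ and $j_0$ distinct roots. In both cases $G_0$ has degree $D$ in $v$, its leading coefficient is a monomial in $u$, and the exponents of $u$ lie between $-2$ and $2$.

\emph{Step 1. Interpolation.} Take distinct points $x_1=0,x_2,\dots,x_s$, put $\Pi=\prod_i(x-x_i)$, and fix $N\ge\max_ip_i+2$. By the Chinese remainder theorem there is $A\in\C[x,w]$ with $\deg_wA\le M$ and
\[
A(x,w)\equiv G_i(x-x_i,w)\mod (x-x_i)^N,\qquad 1\le i\le s.
\]
Fix $K\ge\max\{N+2,\deg_xA+5\}$, and set
\[
h:=1+\Pi^Kw,\qquad v:=\Pi^Kh,
\]
\[
F:=A(x,w)+G_0(1/x,v)+(h-1)A(x,0)-h\,G_0(1/x,0).
\]
On the one hand,
\[
F-A=\bigl[G_0(1/x,v)-G_0(1/x,0)\bigr]+(h-1)\bigl[A(x,0)-G_0(1/x,0)\bigr].
\]
Both $v$ and $h-1$ are divisible by $\Pi^K$, so $F-A\in\Pi^{K-2}\C[x,w]$. Hence $F$ is a polynomial of degree $D=M+1$ in $w$. In the variables $(x-x_i,w)$ it satisfies the hypotheses of Lemma \ref{l:A}, with the model $G_i$. Its leading coefficient in $w$ is a constant times $x^{-1}\Pi^{2KD}$ in case (A), and $x^2\Pi^{2KD}$ in case (B). This coefficient vanishes only at the $x_i$, to orders $\lambda_i>2p_i$.

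On the other hand,
\[
F-G_0(1/x,v)=\bigl[A(x,w)-A(x,0)\bigr]+h\bigl[A(x,0)-G_0(1/x,0)\bigr].
\]
Here $h=\Pi^{-K}v$ and $w=\Pi^{-2K}v-\Pi^{-K}$. So the right side is a polynomial in $v$ of degree at most $M$, whose coefficients are rational functions which are $O(x^{-3})$ at infinity. Hence, in the variables $(1/x,v)$, the function $F$ satisfies the hypotheses of Lemma \ref{l:A} in case (A), and those of Lemma \ref{l:B} in case (B).

\emph{Step 2. The superfluous branches.} Fix $i$ and put $u=x-x_i$, $\kappa_i=\lambda_i-p_i>p_i$ and $e_i=\kappa_iM-p_i$. The coefficients of $w^{M+1}$ and $w^M$ in $F$ have orders $\lambda_i$ and $p_i$ in $u$. Therefore
\[
F(x,u^{-\kappa_i}\eta)=u^{-e_i}H(u,\eta),\qquad H(0,\eta)=\eta^M(c_1\eta+c_2),\quad c_1c_2\ne0,
\]
where $H$ is a polynomial. The simple root $-c_2/c_1$ extends to a holomorphic germ $\theta_i(u)$ with $H(u,\theta_i(u))=0$. Substitute $\eta=\theta_i(u)+u^{e_i}y_i$, that is,
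\[
w=u^{-\kappa_i}\theta_i(u)+u^{k_i}y_i,\qquad k_i:=e_i-\kappa_i>0 .
\]
Then $F$ becomes a polynomial in $y_i$ with coefficients holomorphic at $u=0$, and its restriction to $u=0$ has degree $1$.

Choose $\tau\in\C[x,1/\Pi]$ with $\tau-u^{-\kappa_i}\theta_i(u)=O(u^{k_i})$ at each $x_i$. We define
\[
w=\tau(x)+y\prod_i(x-x_i)^{k_i},\qquad f(x,y):=F(x,w).
\]
Near $x_i$, the variables $y$ and $y_i$ differ by an invertible affine change with holomorphic coefficients. So $f$ has no poles, that is, $f\in\C[x,y]$, and each $f(x_i,y)$ has degree $1$. Over $\Pi\neq0$, each of $y,w,v$ is a coordinate on the vertical lines.

\emph{Step 3. The surface $X$.} Near a point of the line $l\subset Y_{m_i}$ we have $w=O(|u|^{-1/m_i})$, whereas $\tau$ has a pole at $x_i$. Hence $y\to\infty$ at such a point. On the model at infinity, $x\to\infty$ along $u=0$. By Lemma \ref{l:chart}, the parts of these $s+1$ models over suitable neighbourhoods of $u=0$ are open subsets of $X$. They provide the lines listed in the statement. These lines are distinct, since $x$ has different limits on different models.

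It remains to see that there is no other line. Consider a branch at infinity of a fiber $f=a$. It is not contained in a vertical line, because $f$ is non-constant on each of them. The leading coefficient of $f$ in $y$ vanishes only at the $x_i$, so $x$ tends to some $x_i$ or to $\infty$ along the branch. As $x\to x_i$, one of the $M+1$ roots $y$ of $f=a$ stays bounded, and the other $M$ tend to $l_i$ by Lemma \ref{l:A}. As $x\to\infty$, all $D$ roots tend to the lines of the model at infinity. Thus the list is complete.

The claims about branches follow from Lemmas \ref{l:A} and \ref{l:B}. Every component of a fiber has a branch at infinity, and all these branches are reduced. So the fibers are reduced.
\end{proof}

\subsection*{End of the proof}
Assume (b). If $B=\emptyset$, we take $f=x^n+y^n$. Otherwise we put
\[
B_-=\{a\in B\mid n_a<n\},\quad B_+=B\setminus B_-,\quad k=\#B_+,\quad r=n-\sum_{a\in B_-}(n-n_a).
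\]
Condition (b) says that $k\le r$, and that $k=r$ is allowed only if $k\ge2$. In particular $r\ge1$.

There is a polynomial $P$ of degree $p=n-r+1$ whose set of critical values is $B_-$, with $\#P^{-1}(a)=p-(n-n_a)$ for $a\in B_-$. This is a classical consequence of Riemann's existence theorem. Indeed, take cycles of lengths $n-n_a+1$ on consecutive intervals of $\{1,\dots,p\}$, each starting where the previous one ends. Their product is a $p$-cycle, and the associated covering of $\P^1$ has genus zero and is totally ramified over $\infty$.

If $r=1$, then $k=0$, and we take $f(x,y)=P(x)$. It has $\nu_\gen=n$, and $\nu_a=n_a<n$ for $a\in B$. So $B\subset B_\infty(f)$. A further bifurcation value would contradict Section \ref{s:2}.

Let $r\ge2$. We apply Proposition \ref{p:glue} to the following data.
\begin{itemize}
\item If $k=r$, write $B_+=\{a_0,\dots,a_s\}$, and use (A) with $j_i=n_{a_i}-n+1$ for $0\le i\le s$.
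\item If $1\le k<r$, write $B_+=\{a_1,\dots,a_s\}$, and use (B) with $j_0=r-s$ and $j_i=n_{a_i}-n+1$ for $1\le i\le s$.
\item If $k=0$, put $s=1$, pick $a_1\in B_-$, and use (B) with $j_0=r-1$ and $j_1=1$.
\end{itemize}
In each case $P_1$ is obtained from $P$ by translating the variable so that $P_1(0)=a_1$, and $P_i=a_i+\xi$ for $i\ge2$.

We get one line on which $f$ is $P_1$, and $r-1$ lines on which it has degree $1$. So $\nu_\gen=p+r-1=n$, and $B_\infty(f)=B$ by Lemma \ref{l:crit}. For $a\in B_-$, the fiber has $n_a$ points on these lines, with one branch at each. For $a=a_i\in B_+$ it has $n$ points on them, with $n-1+j_i=n_a$ branches in total. The fibers are reduced, so $f$ has finitely many critical points. This ends the proof of Theorem \ref{t:1}.\qed

\section{Proof of Theorem \ref{t:2}}

To prove (a), we combine Lemma \ref{l:gcd} with the degree formula of \cite{JT}. The line at infinity pulls back to a Cartier divisor $\sum_ie_il_i$ on $X$, with $e_i\ge1$. The $l_i$ are disjoint, so $d_i$ divides $e_i$. Intersecting with a general fiber gives $d=\sum_ie_i\deg f_i$. If $W(f)=\nu_\gen$, then all $d_i\ge2$ by \eqref{eq:all}, and some $d_i\ge3$ by Lemma \ref{l:gcd}. Hence $d\ge2\nu_\gen+1$.

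To prove (b), it is enough to find $f$ of degree $2n+1$ with $\nu_a>n$ for exactly $n$ values and $\nu_a=n$ for all the others. These $n$ values lie in $B_\infty(f)$, and they exhaust it by Theorem \ref{t:1}.

\subsection*{The case of odd $n\ge3$}
This family is modelled on an example of degree $11$ with two branches at infinity from \cite[Section 3]{ALM}. Let $t_1=1$ and $t_i=iL$ for $2\le i\le n-1$, where $L$ is a large real number. Put
\[
S=\prod_{i=1}^{n-1}(t-t_i),\qquad Q=(t-1)\prod_{i\le(n-1)/2}(t-t_i)^2,\qquad P=\prod_{i>(n-1)/2}(t-t_i)^2 .
\]
On $\C\setminus[0,1]$ let $\psi=S\sqrt{t(t-1)}$, where the root is asymptotic to $t$. Then $\psi^2=tPQ$. Write $\psi=R+\phi$, where $R$ is a polynomial of degree $n$ and $\phi(\infty)=0$. By Cauchy's formula,
\[
\phi(t)=-\frac1\pi\int_0^1\frac{S(u)\sqrt{u(1-u)}}{t-u}\,du .
\]
We have $S>0$ on $[0,1)$ and $S(1)=0$. So $\phi$ has a simple zero at infinity, and $\phi<0<\phi'$ on $[1,\infty)$. Hence the numbers $c_i:=R(t_i)=-\phi(t_i)$ are distinct and non-zero. We take
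\[
f=y\,Q(xy)+2R(xy)+x\,P(xy),
\]
which has degree $2n+1$ and is non-constant on both axes. With $t=xy$, the fiber $f=2c$ is given off the axes by either of the equations
\[
Qy^2+2(R-c)y+tP=0,\qquad Px^2+2(R-c)x+tQ=0 .
\]
Up to a constant factor, their discriminant is
\[
\Delta_c=(R-c)^2-\psi^2=(c+\phi)(c+\phi-2\psi).
\]
Along a branch at infinity, $t$ tends to $\infty$ or to some $t_i$.

The degree of $\Delta_c$ is $n$ if $c\ne0$, and $n-1$ if $c=0$. So there is one branch over $t=\infty$ in the first case, and there are two in the second.

Over $t_i$, use the equation whose leading coefficient vanishes at $t_i$. If $c\ne c_i$, exactly one root goes to infinity, and the other has a finite non-zero limit. If $c=c_i$, both roots go to infinity, and
\[
\Delta_{c_i}=\phi'(t_i)\bigl(\phi'(t_i)-2\psi'(t_i)\bigr)(t-t_i)^2+\cdots
\]
(with derivatives from the right at $t_1$). The displayed coefficient is non-zero. Indeed $\psi'(t_1)=0$, while for $i\ge2$ the number $|\psi'(t_i)|$ has the order of $L^{n-1}$ and $\phi'(t_i)=O(L^{n-4})$. So the two roots form two branches.

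Thus $\nu_{2c}=n+1$ for $c\in\{0,c_1,\dots,c_{n-1}\}$, and $\nu_{2c}=n$ otherwise.

\subsection*{The case of even $n$}
Now $m:=n-1\ge5$ is prime to $6$. Let $\beta\in\{1,2\}$ be congruent to $m$ modulo $3$, and put $\alpha=(m+2\beta)/3$, $S=x^m-1$ and $T=x^{2\alpha-\beta}$. Then $T^2\equiv x^\alpha$ and $T^3\equiv x^\beta$ modulo $S$, so
\[
H:=z^3-3x^\alpha z+2x^\beta\equiv(z-T)^2(z+2T)\mod S .
\]
We substitute $z=Sy-2T$ and take $f=H/S$. This is a polynomial of degree $2m+3=2n+1$. Its leading coefficient in $y$ is $S^2$, and it has degree $1$ on each line $x=\omega$ with $\omega^m=1$. Along a branch at infinity of $f=c$, the coordinate $x$ therefore tends to $\infty$ or to such an $\omega$.

Over $\omega$, the branches at infinity are formed by the two roots $z$ of $H=cS$ which are close to $T(\omega)$. The discriminant of $H-cS$ in $z$ is
\[
108\,\Bigl(x^{3\alpha}-\bigl(x^\beta-\tfrac c2S\bigr)^2\Bigr)=108\,S\cdot\Bigl(x^{2\beta}+cx^\beta-\tfrac{c^2}4S\Bigr).
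\]
If $c\ne-\omega^\beta$, it has a simple zero at $\omega$, and we get one branch. If $c=-\omega^\beta$, the last factor vanishes at $\omega$ with derivative $\omega^{2\beta-1}(\beta-m/4)\ne0$. The zero is then double, and we get two branches. The $m$ numbers $-\omega^\beta$ are distinct.

Over $x=\infty$, let first $c\ne0$. Since $2\beta<m$, we have $3\alpha<2m$, so the three roots satisfy $z^3\sim cx^m$. They form one branch, because $3\nmid m$. For $c=0$, one root grows like $x^{\beta-\alpha}$ and the other two like $x^{\alpha/2}$. This gives at least two branches.

Thus $\nu_c>n$ for the $n$ values $0$ and $-\omega^\beta$, and $\nu_c=m+1=n$ otherwise. The proof is complete.\qed

\end{document}
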